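\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Dirac operators of finite spectral triples\\ from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Barrett's general form for the Dirac operator of a finite real spectral triple. A Dirac operator orthogonal to all operators of this form is shown to vanish, by pairing it with its own double commutators. The argument covers every KO-dimension at once and uses no structure theory, averaging or splitting of the operator. The explicit formulas for matrix geometries and fuzzy spaces are then deduced.
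\end{abstract}

\section{Introduction}

In non-commutative geometry the role of a metric is played by a Dirac operator. Once the algebra, Hilbert space, chirality and real structure are fixed, the axioms for this operator are linear equations. If the Hilbert space is finite-dimensional they can be solved completely. The solution, due in this generality to Barrett \cite[Lemma 3]{Barrett}, is that the Dirac operators are exactly the operators
\begin{equation}\label{eq:intro}
D=\theta+\epsilon'J\theta J^{-1},
\end{equation}
where $\theta$ is Hermitian, commutes with the right action of the algebra, and has the parity required of $D$. For a fuzzy space this expresses $D$ through commutators and anticommutators with freely chosen matrices. Integrals over geometries therefore become matrix models \cite{BarrettGlaser}.

Earlier proofs start by constructing a splitting of $D$ into a part commuting with the right action and a part commuting with the left action. Krajewski \cite{Krajewski} obtained this from the decomposition of the Hilbert space into irreducible bimodules, and also expressed it as an integral over the unitary group of the algebra. \'Ca\'ci\'c \cite{Cacic} treated arbitrary KO-dimension, without orientability, using two commuting projections defined by Haar integrals. In \cite{Barrett} the projections are built from a special Frobenius form, whose existence rests on the Artin--Wedderburn theorem.

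The closest work, and the simplest earlier argument known to the author, is that of D'Andrea and D\k{a}browski \cite[\S4]{DD}. They first show that the orthogonal complement of a $*$-algebra of matrices is stable under commutators with that algebra. They then project $D$ onto the commutant of the left action and use the Jacobi identity to place the remainder in the commutant of the right action. A further proposition, stated for the standard model, adjusts the two pieces so that they are Hermitian and are exchanged by $J$. The chirality remains to be imposed after that.

The purpose here is to show that the splitting need not be constructed at all. The operators \eqref{eq:intro} form a subspace of the space of Dirac operators, so it is enough to check that a Dirac operator orthogonal to them is zero. This follows from the identity
\[
\tr\bigl(D[a,[a,D]]\bigr)=\pm\tr\bigl([a,D]^*[a,D]\bigr)\qquad(a^*=\pm a),
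\]
because the double commutator already has all three properties required of $\theta$. There is no projection, no lemma on invariant complements and no later adjustment for $J$, the adjoint or the chirality. The price is that $\theta$ is not given by a closed formula.

The use of the trace inner product in this problem is due to \cite{DD}. The identity itself is familiar: it is a standard way to see that a Hermitian matrix $a$ commuting with $[a,D]$ commutes with $D$, a special case of a theorem of Putnam (see \cite{Shapiro}). The contribution here is to use the double commutator as a test vector for the surjectivity of \eqref{eq:intro}.

The axioms and the whole proof of the general form are in \S\ref{sec:spectral}. The remaining sections substitute particular Hilbert spaces into it, following the route of \cite[\S\S4--5]{Barrett}: matrix geometries in \S\ref{sec:matrix}, and fuzzy spaces and their generalisations in \S\ref{sec:fuzzy}. The spectra of the fuzzy spheres, which are computed separately in \cite[\S6]{Barrett}, are not considered.

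\section{Finite spectral triples}\label{sec:spectral}

\subsection{Axioms}

The conventions are those of \cite{Barrett}. The KO-dimension $s$ is an integer modulo 8 and determines three signs $\epsilon,\epsilon',\epsilon''$, with $\epsilon'=-1$ precisely for $s=1,5$. The values of the other two signs are not needed. The algebra acts faithfully and so is identified with an algebra of operators.

\begin{definition}
A \emph{fermion space} of KO-dimension $s$ is a finite-dimensional complex Hilbert space $\mathcal H$ with a real $*$-algebra $\mathcal A\subset\End(\mathcal H)$, a Hermitian operator $\Gamma$ and an antiunitary operator $J$, such that
\[
\Gamma^2=1,\quad J^2=\epsilon,\quad J\Gamma=\epsilon''\Gamma J,\quad [\Gamma,a]=0,\quad [a,JbJ^{-1}]=0
\]
for all $a,b\in\mathcal A$.
\end{definition}

The operators $a$ make up the \emph{left action} and the operators $JaJ^{-1}$ the \emph{right action}. An operator has \emph{Dirac parity} if it anticommutes with $\Gamma$ for $s$ even, or commutes with $\Gamma$ for $s$ odd. It is convenient to write
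\[
T^c=\epsilon'JTJ^{-1}.
\]
Directly from the definition, $T\mapsto T^c$ is a real-linear involution that preserves Hermiticity and Dirac parity. It exchanges the operators commuting with the left action and those commuting with the right action. Since $J$ is antiunitary, $\tr(S^cT^c)=\overline{\tr(ST)}$.

\begin{definition}
A \emph{Dirac operator} is a Hermitian operator $D$ of Dirac parity such that $D^c=D$ and $[D,a]$ commutes with the right action for every $a\in\mathcal A$. The last requirement is the \emph{first-order condition}. A fermion space with a Dirac operator is a \emph{finite real spectral triple}.
\end{definition}

\subsection{The Dirac operator}

Let $\mathcal G$ be the real vector space of Dirac operators. Let $\Theta$ be the real vector space of Hermitian operators of Dirac parity that commute with the right action.

\begin{theorem}\label{thm:main}
For any fermion space, $\mathcal G=\{\theta+\theta^c\mid\theta\in\Theta\}$.
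\end{theorem}

\begin{proof}
For $\theta\in\Theta$, the operator $\theta+\theta^c$ is Hermitian, has Dirac parity and is fixed by $c$. Also $[\theta+\theta^c,a]=[\theta,a]$ commutes with the right action, because $\theta$ and $a$ do. So the operators $\theta+\theta^c$ form a subspace of $\mathcal G$.

Let $D\in\mathcal G$ be orthogonal to this subspace in the inner product $\tr(DD')$. It suffices to show that $D=0$. As $D=D^c$ and $\tr(D\theta)$ is real, $\tr(D\theta^c)=\tr(D\theta)$, and so
\begin{equation}\label{eq:orth}
\tr(D\theta)=0\quad\text{for all }\theta\in\Theta.
\end{equation}
Take $a\in\mathcal A$ with $a^*=\pm a$, so that $[a,D]^*=\mp[a,D]$. Then $[a,[a,D]]$ lies in $\Theta$: it is Hermitian, it has Dirac parity since $a$ commutes with $\Gamma$, and it commutes with the right action since $a$ and $[a,D]$ do. By \eqref{eq:orth} and cyclicity of the trace,
\[
0=\tr\bigl(D[a,[a,D]]\bigr)=-\tr\bigl([a,D]^2\bigr)=\pm\tr\bigl([a,D]^*[a,D]\bigr),
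\]
so $[a,D]=0$. Such elements span $\mathcal A$, hence $D$ commutes with the left action. Then $D=D^c$ commutes with the right action, so $D\in\Theta$. Putting $\theta=D$ in \eqref{eq:orth} gives $D=0$.
\end{proof}

Note that the proof never uses a unit in $\mathcal A$, or even that $\mathcal A$ is closed under multiplication. It applies to any real vector space of operators that is closed under adjoints and obeys the other axioms.

\subsection{The choice of $\theta$}

The operator $\theta$ need not be unique. The ambiguity, and the way of removing it given in \cite[\S3.4]{Barrett}, can also be described without the structure of the algebra. Let $\Theta_0\subset\Theta$ consist of the elements that commute with the left action as well. This subspace is preserved by $c$.

\begin{lemma}
Two elements of $\Theta$ give the same Dirac operator if and only if their difference $\psi$ lies in $\Theta_0$ and satisfies $\psi^c=-\psi$. If $\pi$ is any real-linear projection of $\Theta$ onto $\Theta_0$, each Dirac operator comes from exactly one $\theta\in\Theta$ with $(\pi\theta)^c=\pi\theta$.
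\end{lemma}

\begin{proof}
The two operators agree exactly when $\psi=-\psi^c$, and then $\psi$ commutes with the left action. Adding such a $\psi$ to $\theta$ changes $\pi\theta-(\pi\theta)^c$ by $2\psi$. The result is zero for exactly one choice, $\psi=\frac12\bigl((\pi\theta)^c-\pi\theta\bigr)$, which lies in $\Theta_0$ and satisfies $\psi^c=-\psi$.
\end{proof}

Taking for $\pi$ the projection defined by a Frobenius form gives the normalisation used in \cite{Barrett}.

\section{Matrix geometries}\label{sec:matrix}

The only outside result used from here on is the density theorem \cite[\S3.2]{Etingof}: if $U_1,\dots,U_r$ are pairwise inequivalent finite-dimensional irreducible representations of a unital complex algebra, then the algebra maps onto $\bigoplus_j\End(U_j)$. It serves to write the elements of $\Theta$ as explicit matrices.

\subsection{Gamma matrices}

A Clifford module of type $(p,q)$ is a finite-dimensional Hilbert space $V$ with anticommuting unitary operators $\gamma^1,\dots,\gamma^{p+q}$, of which $p$ square to $1$ and $q$ to $-1$. Put $s\equiv q-p \bmod 8$. The chirality $\gamma=i^{s(s+1)/2}\gamma^1\cdots\gamma^{p+q}$ is a Hermitian involution. It anticommutes with each $\gamma^\mu$ for $s$ even and commutes with each for $s$ odd. The module is equipped with an antiunitary operator $C$ satisfying
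\[
C^2=\epsilon,\qquad C\gamma^\mu=\epsilon'\gamma^\mu C,\qquad C\gamma=\epsilon''\gamma C.
\]
As in \cite{Barrett}, $V$ is assumed irreducible for $s$ even. For $s$ odd, each eigenspace $V_\pm$ of $\gamma$ is assumed irreducible or zero.

For $I\subset\{1,\dots,p+q\}$, let $\gamma^I$ be the product of the $\gamma^\mu$, $\mu\in I$, in increasing order, with $\gamma^\emptyset=1$. Define signs $\eta_I$ and $\sigma_I$ by
\[
(\gamma^I)^*=\eta_I\gamma^I,\qquad \sigma_I=(\epsilon')^{|I|+1},
\]
so that $\epsilon'C\gamma^IC^{-1}=\sigma_I\gamma^I$. Let $\mathcal I$ be the family of subsets of odd size if $s$ is even, and of all subsets if $s$ is odd.

\begin{lemma}\label{lem:gamma}
The complex span $W$ of the $\gamma^I$, $I\in\mathcal I$, is the space of operators that anticommute with $\gamma$ ($s$ even) or commute with $\gamma$ ($s$ odd).
\end{lemma}

\begin{proof}
The span of all the $\gamma^I$ is a unital algebra. For $s$ even it is $\End(V)$ by the density theorem, and $\gamma\gamma^I=(-1)^{|I|}\gamma^I\gamma$. For $s$ odd it commutes with $\gamma$ and contains $\frac12(1\pm\gamma)$, so by the density theorem it is $\End(V_+)\oplus\End(V_-)$.
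\end{proof}

\subsection{Dirac operators for matrix geometries}

Let $(\mathcal H_0,\mathcal A,J_0)$ be a fermion space of KO-dimension $0$ with chirality $1$. The fermion space of a \emph{matrix geometry} of type $(p,q)$ is
\[
\mathcal H=V\otimes\mathcal H_0,\qquad\Gamma=\gamma\otimes1,\qquad J=C\otimes J_0,
\]
with $\mathcal A$ acting on the second factor. In \cite{Barrett} the bimodule $\mathcal H_0$ is also required to be multiplicity-free, but this is not needed for the next result. Write $\mathcal R$ for the complex $*$-algebra of operators on $\mathcal H_0$ that commute with the right action.

\begin{corollary}\label{cor:matrix}
The Dirac operators of a matrix geometry are exactly
\[
D=\sum_{I\in\mathcal I}\gamma^I\otimes\bigl(X_I+\sigma_IJ_0X_IJ_0^{-1}\bigr),
\qquad X_I\in\mathcal R,\quad X_I^*=\eta_IX_I.
\]
\end{corollary}

\begin{proof}
The operators on $\mathcal H$ commuting with the right action form $\End(V)\otimes\mathcal R$. By lemma \ref{lem:gamma}, those of Dirac parity form $W\otimes\mathcal R$, and so are the sums $\sum_{I\in\mathcal I}\gamma^I\otimes X_I$ with $X_I\in\mathcal R$. Taking the Hermitian part replaces $X_I$ by $\frac12(X_I+\eta_IX_I^*)$. Thus $\Theta$ is the set of such sums with $X_I^*=\eta_IX_I$. Now apply theorem \ref{thm:main}, using $(\gamma^I\otimes X)^c=\sigma_I\gamma^I\otimes J_0XJ_0^{-1}$.
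\end{proof}

\section{Fuzzy geometries}\label{sec:fuzzy}

\subsection{Fuzzy spaces}

For a \emph{fuzzy space}, $\mathcal H_0=M(n,\C)$ with inner product $\tr(m^*m')$ and $J_0m=m^*$. The algebra is one of $M(n,\R)$, $M(n,\C)$ or $M(n/2,\HH)\subset M(n,\C)$, acting by left multiplication.

\begin{corollary}\label{cor:fuzzy}
The Dirac operators of a fuzzy space are exactly
\begin{equation}\label{eq:fuzzy}
D(v\otimes m)=\sum_{I\in\mathcal I}\gamma^Iv\otimes\bigl(K_Im+\sigma_I\,mK_I^*\bigr),
\end{equation}
with $K_I\in M(n,\C)$ and $K_I^*=\eta_IK_I$.
\end{corollary}

\begin{proof}
The right action is $m\mapsto ma^*$, and each of the three algebras spans $M(n,\C)$ over $\C$. So any $X\in\mathcal R$ satisfies $X(m)=X(1)m$, and $\mathcal R$ consists of the left multiplications. If $Xm=Km$, then $X^*m=K^*m$ and $J_0XJ_0^{-1}m=mK^*$. Substitute in corollary \ref{cor:matrix}.
\end{proof}

Each term of \eqref{eq:fuzzy} is an anticommutator if $\sigma_I\eta_I=1$ and a commutator if $\sigma_I\eta_I=-1$. With $H_I$ an arbitrary Hermitian matrix and $L_I$ an arbitrary anti-Hermitian matrix, the coefficient of $\gamma^I$ is as follows.
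\[
\begin{array}{|l|cc|}
\hline
&\gamma^I\text{ Hermitian}&\gamma^I\text{ anti-Hermitian}\\
\hline
\epsilon'=1\text{, or }|I|\text{ odd}&\{H_I,\cdot\,\}&[L_I,\cdot\,]\\
\epsilon'=-1\text{ and }|I|\text{ even}&[H_I,\cdot\,]&\{L_I,\cdot\,\}\\
\hline
\end{array}
\]
These are the commutator and anticommutator formulas of \cite[\S5.1]{Barrett}. A condensed version is also written there, with the single sign $\epsilon'$ in place of $\sigma_I$. It is obtained from \eqref{eq:fuzzy} by replacing $(\gamma^I,K_I)$ with $(i\gamma^I,-iK_I)$ whenever $\epsilon'=-1$ and $|I|$ is odd.

\subsection{Block matrices}

More generally, let $\C^n=\bigoplus_j\C^{n_j}$ be a sum of pairwise inequivalent irreducible unital $*$-representations of $\mathcal A$, with orthogonal projections $P_j$ onto the summands. For a symmetric set $E$ of pairs of indices, put
\[
\mathcal H_0=\bigoplus_{(i,j)\in E}P_i\,M(n,\C)\,P_j,
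\]
with the inner product, action and $J_0$ given by the same formulas as before. By the density theorem, the complex span of $\mathcal A$ is the algebra of all block diagonal matrices. Hence every complex subspace of $M(n,\C)$ closed under the action of $\mathcal A$ and under $*$ has this form. These are the matrix constructions of \cite[\S4]{Barrett}.

Let $Q_j=\sum_{i:(i,j)\in E}P_i$. An operator $X\in\mathcal R$ commutes with right multiplication by $P_j$, so it preserves
\[
\mathcal H_0P_j\cong(Q_j\C^n)\otimes(P_j\C^n)^*.
\]
On this space it commutes with every operator on the second factor, so it is left multiplication by a unique matrix $K_j=Q_jK_jQ_j$. Thus $Xm=\sum_jK_jmP_j$. Conversely, every such map lies in $\mathcal R$, and its adjoint is given by the $K_j^*$. Corollary \ref{cor:matrix} therefore says that the Dirac operators are exactly
\[
D(v\otimes m)=\sum_{I\in\mathcal I}\sum_j\gamma^Iv\otimes\bigl(K_{Ij}\,mP_j+\sigma_I\,P_j\,mK_{Ij}^*\bigr),
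\]
with $K_{Ij}=Q_jK_{Ij}Q_j$ and $K_{Ij}^*=\eta_IK_{Ij}$.

In the block permutation case, $E$ has one entry in each row and column, so the $Q_j$ are a permutation of the $P_j$. Then $K_I=\sum_jK_{Ij}$ is block diagonal and $\sum_jK_{Ij}mP_j=K_Im$. The general Dirac operator is again \eqref{eq:fuzzy}, now with the $K_I$ block diagonal.

\begin{example}
A \emph{generalised fuzzy space} has $E=\{(1,2),(2,1)\}$. Let $K_I^{(1)}$ and $K_I^{(2)}$ be the diagonal blocks of $K_I$. The Dirac operator preserves the two off-diagonal blocks of $\mathcal H_0$. On an $n_1\times n_2$ matrix $m_1$ it is
\[
D(v\otimes m_1)=\sum_{I\in\mathcal I}\gamma^Iv\otimes\bigl(K_I^{(1)}m_1+\sigma_I\eta_I\,m_1K_I^{(2)}\bigr),
\]
and on the other block the labels $1$ and $2$ are exchanged. This is the formula of \cite[\S5.3]{Barrett}.
\end{example}

\end{document}
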